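# Gaps by design: Guarantees and limits of data-driven models of tetrahedral amorphous semiconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper examines when diffraction data and structural constraints, used without a total-energy functional, force a tetrahedral network to have an electronic gap. For the nearest-neighbor $sp^3$ Hamiltonian, we derive a local constraint that guarantees a clean gap for any system size and any ring statistics. Its simplest form involves only the tetrahedral order parameters $Q_i$. For carbon with ideal bond lengths, $Q_i\ge0.9431$ (a local bond-angle width of about 10°) guarantees a gap, whereas a gapless network exists at $Q_i\approx0.9421$. For silicon, the corresponding values are 0.9966 and 0.9762. We then prove that the averaged constraints in current use cannot give such a guarantee. After an arbitrarily small perturbation, every defect-free model of amorphous silicon has a gapless twin. In the thermodynamic limit, the two have exactly the same density, coordination, bond-angle mean and width, and structure factor over any prescribed finite range. All results are analytical.

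## Introduction

Diffraction from an amorphous solid measures the distribution of interatomic distances. The reverse Monte Carlo (RMC) method [1] searches for configurations that reproduce it. For amorphous silicon (*a*-Si), the resulting models long failed to show an electronic gap, even with local restraints [2]. Limbu *et al.* [3] obtained a gap by constraining three averages: the mean bond angle $\langle\theta\rangle$, its width $\Delta\theta$, and the fraction $c_4$ of four-fold atoms. Their CMC19 models have up to 1000 atoms and gaps of 0.8–1.4 eV after relaxation. They concluded that the uniqueness problem was resolved. Since then, generative inversion with a learned prior has reproduced the measured pair correlations [4], and machine-learning molecular dynamics has given a defect-free 216-atom model with the experimental gap [5].

These studies show that particular models are good. They do not show that every model satisfying a set of constraints has a gap. The classical result of that kind, due to Weaire and Thorpe [6,7], uses a two-parameter Hamiltonian that does not depend on the angles. Cohen *et al.* [8] analyzed the band edges with all nearest-neighbor interactions, but without bond-angle or bond-length disorder. Angular disorder has been studied on the Bethe lattice [9]. The evidence on uniqueness points both ways. Exact distances determine a generic finite configuration [10]. However, special homometric structures exist [11,12], and distinct *a*-Si models fit the same data approximately [13].

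The aim of this paper is to answer both questions by proof. We first give a constraint that certifies the gap at order-$N$ cost, and we determine how nearly optimal it is. We then construct, next to any defect-free model, two structures that the CMC19 objective cannot distinguish, only one of which has a gap.

## Results and Discussion

We begin with a general bound on the number of gap states. This is followed by its closed form for silicon and carbon, and then by the uniqueness problem. The proofs are in Materials and Methods.

Atoms closer than a cutoff $r_c$ are bonded. Each atom carries one $s$ and three $p$ orbitals, with energies $E_s$ and $E_p$. The Hamiltonian $H$ has the Slater–Koster integrals [14]

$$V_{ss\sigma}=-\alpha\phi,\quad V_{sp\sigma}=\beta\phi,\quad V_{pp\sigma}=\sigma\phi,\quad V_{pp\pi}=-\kappa\phi$$

between bonded atoms. Here $\phi>0$ is a smooth function of the bond length $d$, equal to 1 at the crystalline length $d_0$. In eV, we take $(E_s,E_p,\alpha,\beta,\sigma,\kappa)$ to be

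- $(-5.25,\ 1.20,\ 1.938,\ 1.745,\ 3.050,\ 1.075)$ for silicon [15], with $\phi=(2.35\,\text{Å}/d)^2$ and $r_c=2.8$ Å;
- $(-2.99,\ 3.71,\ 5.0,\ 4.7,\ 5.5,\ 1.55)$ for carbon [16].

### A. Comparison with earlier gap criteria

For amplitudes $(s,\mathbf p)$ on an atom and an outward bond direction $\mathbf n$, put $x=(s,\mathbf p\cdot\mathbf n)$, and let $\mathbf p^\perp$ be the part of $\mathbf p$ normal to $\mathbf n$. Define

$$K=\begin{pmatrix}\alpha&\beta\\ \beta&\sigma\end{pmatrix},\qquad R_v=x\cdot Kx-2(v\cdot x)^2-\kappa|\mathbf p^\perp|^2. \tag{1}$$

We call $v=(v_0,v_1)$ *admissible* if $\det(K-vv^T)\le0$.

Divide an $N$-atom network into clusters. A cluster $\Lambda$ has $N_\Lambda$ atoms, $z_\Lambda$ outgoing bonds and internal Hamiltonian $H_\Lambda$. For admissible $v$ and $w$, replace the outgoing bonds by on-site terms:

$$U_\Lambda=H_\Lambda-\sum_{\rm out}\phi R_v,\qquad L_\Lambda=H_\Lambda+\sum_{\rm out}\phi R_w .$$

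**Theorem 1.** *Let $E_v<E_c$. Let $n^+_\Lambda$ count the eigenvalues of $U_\Lambda$ above $E_v$, and $n^-_\Lambda$ those of $L_\Lambda$ below $E_c$. For any network and any partition, the number of eigenvalues of $H$ in $(E_v,E_c)$ is at most*

$$\mathcal C=\sum_\Lambda\left(z_\Lambda-4N_\Lambda+n^+_\Lambda+n^-_\Lambda\right). \tag{2}$$

*Merging clusters never increases $\mathcal C$, and for a single cluster the count is exact.*

Imposing $\mathcal C=0$ in an RMC run therefore guarantees a clean gap. For clusters of bounded size, an atomic move changes only a bounded number of terms. No total energy, force or global diagonalization is needed.

For one-atom clusters, a four-fold atom contributes zero if its two $4\times4$ matrices satisfy $U_i\le E_v$ and $L_i\ge E_c$. Deleting one bond from such an atom raises its contribution to at most one. Thus there is at most one gap state per dangling bond of this kind.

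Table I places the result among earlier ones. The argument adapts Dirichlet–Neumann bracketing to an interior gap, using state counting in the spirit of Refs. [6,7]. General finite-patch gap tests are also known [17], but they rely on patches large enough to control an error term. Theorem 1 has no error term and works down to single atoms.

**Table I.** Statements about the gap of tetrahedral networks.

| Work | Hamiltonian | Angle and length disorder | Scope |
|---|---|---|---|
| Weaire–Thorpe [6] | two-parameter | no | all four-fold networks |
| Cohen *et al.* [8] | nearest-neighbor $sp^3$ | no | ideal tetrahedra |
| CMC19 [3] | density functional | yes | individual models, $N\le1000$ |
| Rosset *et al.* [5] | hybrid functional | yes | individual models, $N\le216$ |
| Theorem 1 | nearest-neighbor $sp^3$ | yes | all networks, including defective ones |

### B. Electronic gap from local tetrahedral order

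For a four-fold atom, define

$$\bar\phi_i=\tfrac14\sum_j\phi_{ij},\qquad \mathbf m_i=\sum_j\phi_{ij}\mathbf n_{ij},\qquad D_i=\sum_j\phi_{ij}\left(\mathbf n_{ij}\mathbf n_{ij}^T-\tfrac13 I\right),$$

and measure its distortion by

$$\delta_i^2=\tfrac23\operatorname{Tr}D_i^2+\tfrac49|\mathbf m_i|^2 .$$

If all four bonds have length $d_0$, then

$$\delta_i^2=\tfrac{32}{9}(1-Q_i),\qquad Q_i=1-\tfrac38\sum_{j<k}\left(\cos\theta_{jik}+\tfrac13\right)^2. \tag{3}$$

Here $Q_i$ is the order parameter [18] used as a diagnostic in Ref. [3]. To first order, $\delta_i$ is $8/3$ times the local RMS angular deviation in radians.

**Theorem 2.** *Let every atom be four-fold, with $\delta_i\le\delta\le0.45$ and $|\bar\phi_i-1|\le\varepsilon$. Then the lowest $2N$ levels lie at or below $E_v$, and the others lie at or above $E_c$, where, in eV,*

$$\begin{aligned}\text{Si:}&\quad E_v=4.125\,\delta+1.2\,\varepsilon, & E_c&=0.9-4\,\delta-6.2\,\varepsilon,\\ \text{C:}&\quad E_v=0.51+7.05\,\delta+12.2\,\varepsilon, & E_c&=6.91-7.15\,\delta-12.2\,\varepsilon .\end{aligned}$$

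*Conversely, tetragonally compressed diamond with bond length $d_0$ and $\delta_i=\delta$ has levels at*

$$E_p\pm\left[\tfrac43(\sigma-2\kappa)-(\sigma+\kappa)\delta\right],$$

*and it is gapless when they coincide.*

For $\varepsilon=0$, the valence bound is therefore attained whenever $E_v<E_c$. For carbon, the smallest gap among all networks with distortion at most $\delta\le0.45$ satisfies

$$6.4-14.2\,\delta\ \le\ \min E_g\ \le\ 6.4-14.1\,\delta .$$

This locates the threshold in $\delta$ to within 1% (Table II).

**Table II.** Thresholds for networks with bond length $d_0$.

| | Gap at $Q_i=1$ | Gap guaranteed | Gapless example |
|---|---|---|---|
| C | $\ge6.4$ eV | $\delta\le0.450$ ($Q_i\ge0.9431$) | $\delta\approx0.454$ ($Q_i\approx0.9421$) |
| Si | $\ge0.9$ eV | $\delta\le0.110$ ($Q_i\ge0.9966$) | $\delta\approx0.291$ ($Q_i\approx0.9762$) |

For silicon, the guaranteed angular width is about 2.4°, well below that of real *a*-Si. A limitation of this kind is unavoidable. The gapless silicon crystal, which we call $T$, has bond angles of 105.1° and 118.6°, so that $\langle\theta\rangle=109.6^\circ$, $\Delta\theta=6.4^\circ$ and $c_4=100\%$. It is closer to ideal tetrahedral order than any CMC19 model. No test on single atoms that accepts this tetrahedron can guarantee a gap. Realistic *a*-Si therefore requires information beyond one atom, such as the larger clusters of Theorem 1.

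### C. Microstructure hidden from diffraction: Gapless twins

One might hope that diffraction supplies the missing information and excludes regions such as $T$. We now show that it does not.

Let $J$ be the distribution of interatomic distances per atom, $J(dr)=4\pi\rho r^2g(r)\,dr$, and let $\Theta$ be the distribution of bond angles per atom. For a sequence of growing models, these quantities and the density of states denote limits against continuous, compactly supported test functions. The structure factor $S(k)$ is the transform of the limiting $g(r)$.

We call a periodic network *defect-free* if every atom is four-fold and there is no three-membered ring, no straight bond angle, and no distance exactly equal to $r_c$.

**Theorem 3.** *Let $X$ be a defect-free model in a cubic cell, and let $Y$ be any defect-free periodic network of the same density. Fix $k_{\max}$, an integer $M$, and a length $0<u<u_0$. There are $f>0$ and sequences of models $A_\ell$ and $B_\ell$ with the following properties.*

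1. *$A_\ell$ has exactly the bonds of a supercell of $X$, with bond vectors changed by $O(u)$.*
2. *In $B_\ell$, a limiting fraction $f$ of the atoms lies in grains of $Y$ of diverging size, dilated by factors within $u/r_c$ of 1. Moreover, $c_4\to100\%$.*
3. *In the limit, $A$ and $B$ have the same density, the same $S(k)$ for all $k<k_{\max}$, and the same first $M$ bond-angle moments.*

*The threshold $u_0$ and the constant in $O(u)$ depend only on $r_c$ and on the extreme bond lengths, bond angles and shortest non-bonded distance of $X$.*

*Suppose also that the bond lengths, non-bonded distances and bond angles of both networks lie in an interval, a half-line and an interval, respectively. Suppose that every point of these ranges is within $u$ (for angles, $u/r_c$) of a value occurring in $X$. Then one can achieve $J_A=J_B$ and $\Theta_A=\Theta_B$ in full.*

The extra hypothesis says that the histograms of $X$ cover those of $Y$ and have no holes on the scale $u$. Properties 1–3 do not need it.

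**Corollary.** *Let $X$ be a defect-free silicon model of density 2.20–2.35 g/cm³, with a gap $E_g$ over its whole Brillouin zone. Take $Y=T$, scaled to this density, and $u\le0.01$ Å. Then every $A_\ell$ has a clean gap of at least $E_g-O(u)$. By contrast, $B$ has a positive number of states per atom in every open subinterval of $[-12.5,\,3.0]$ eV, measured from the valence edge of diamond silicon.*

An objective built from measured $S(k)$, $\langle\theta\rangle$, $\Delta\theta$ and $c_4$ takes the same limiting value on $A$ and $B$, whatever its weights and error bars. The gap states of $B$ cannot be discarded as coordination-defect states, because their density stays positive while the defect density vanishes. Taking $Y$ to be ordinary diamond shows likewise that such data cannot exclude a small crystalline fraction.

## Conclusions

A clean gap can be guaranteed without a total-energy functional, at any system size, by constraining every local environment. For carbon, the constraint is a bound on $Q_i$ that is nearly optimal. Diffraction data and averaged constraints, on the other hand, do not determine whether a gap exists. The uniqueness claimed in Ref. [3] therefore fails for the gap in the thermodynamic limit, arbitrarily close to every gapped, defect-free model.

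The results have limits. The electronic statements concern the $sp^3$ Hamiltonian, although Theorem 3 is purely geometric. We have generated no new atomistic model, and we have not determined how large the clusters must be to certify realistic *a*-Si. The hidden fraction $f$ is positive but may be very small, so Theorem 3 does not preclude approximate determination of smooth averages.

## Materials and Methods

### Bound on the number of gap states

*Proof of Theorem 1.* Let primed and unprimed amplitudes belong to the two ends of a bond, each referred to its own outward direction. The bond contributes $\phi\,e$ to the quadratic form of $H$, where

$$e=-2\,x\cdot Kx'-2\kappa\,\mathbf p^\perp\cdot\mathbf p'^\perp .$$

Expanding the squares gives

$$\begin{aligned}e+R_v+R_v'&=(x-x')\cdot(K-vv^T)(x-x')-[v\cdot(x+x')]^2-\kappa|\mathbf p^\perp+\mathbf p'^\perp|^2,\\ e-R_w-R_w'&=-(x+x')\cdot(K-ww^T)(x+x')+[w\cdot(x-x')]^2+\kappa|\mathbf p^\perp-\mathbf p'^\perp|^2 .\end{aligned}$$

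By admissibility, $K-vv^T$ and $K-ww^T$ each have at most one positive eigenvalue. Hence one linear condition makes the first expression nonpositive, and one linear condition makes the second nonnegative.

Let $N_b=\frac12\sum z_\Lambda$ be the number of cut bonds. Then $H\le\bigoplus U_\Lambda$ on a subspace of codimension at most $N_b$. A further $\sum n_\Lambda^+$ conditions give $H\le E_v$. The same reasoning applies to $L_\Lambda$, and the min–max principle yields

$$\#\{E>E_v\}\le N_b+\sum n^+_\Lambda,\qquad \#\{E<E_c\}\le N_b+\sum n^-_\Lambda. \tag{4}$$

The number of levels in $(E_v,E_c)$ is the sum of the left sides minus $4N$, which proves Eq. (2).

If two clusters joined by $j$ bonds are merged, the same argument shows that $\sum n^+$ and $\sum n^-$ each grow by at most $j$, while $\sum z_\Lambda$ falls by $2j$. For a single cluster, $U=L=H$. ∎

For the dangling-bond statement, note that $R_v$ and $R_w$ each have at most one positive eigenvalue. Deleting a bond thus gives $n_i^\pm\le1$, and a contribution of at most $3-4+2=1$.

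### Closed-form band edges

For bonds of length $d_0$, summing over the six angles gives $\operatorname{Tr}D^2=2\sum\cos^2\theta-\frac43$ and $|\mathbf m|^2=4+2\sum\cos\theta$. Therefore $\delta_i^2=\frac43\sum(\cos\theta+\frac13)^2$, which is Eq. (3).

*Proof of Theorem 2.* Use one-atom clusters, so that $N_b=2N$. Inequalities (4) hold for any $E_v$ and $E_c$, so it suffices to show that $U_i\le E_v$ and $L_i\ge E_c$. Equation (1) gives

$$\sum_j\phi_{ij}R_v=\bar\phi\,(a s^2+\gamma|\mathbf p|^2)+2b\,s\,\mathbf m\cdot\mathbf p+t\,\mathbf p\cdot D\mathbf p,$$

where

$$a=4(\alpha-2v_0^2),\quad b=\beta-2v_0v_1,\quad t=\sigma+\kappa-2v_1^2,\quad \gamma=\tfrac43t-4\kappa .$$

Replacing $\bar\phi$ by 1 changes this matrix by at most $\varepsilon\max(|a|,|\gamma|)$ in norm. With the values below, this accounts for the $\varepsilon$ terms, so we set $\bar\phi=1$.

Since $D$ is traceless, its norm is at most $y=(\frac23\operatorname{Tr}D^2)^{1/2}$. Also $|\mathbf m|^2\le\frac94(\delta^2-y^2)$. For $t>0$, the forms

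$$G_ss^2+G_p|\mathbf p|^2\pm\left(2b\,s\,\mathbf m\cdot\mathbf p+t\,\mathbf p\cdot D\mathbf p\right)$$

are therefore nonnegative if $G_s>0$ and

$$G_s(G_p-ty)\ge\tfrac94b^2(\delta^2-y^2)\qquad\text{for }0\le y\le\delta. \tag{5}$$

*Valence edge.* Take $v=(\sqrt{\alpha-\beta^2/\sigma},\,0)$, for which $\det(K-vv^T)=0$. Then $b=\beta$, and $(a,\gamma,t)$ is $(0.234\ldots,\,1.2,\,4.125)$ for silicon and $(12.130\ldots,\,3.2,\,7.05)$ for carbon.

For $E_v=E_p-\gamma+t\delta$, the form $E_v-U_i$ has $G_p=t\delta$ and $G_s=E_v-E_s+a$. Since $\delta^2-y^2\le2\delta(\delta-y)$, Eq. (5) follows from $tG_s\ge\frac92\beta^2\delta$. For silicon, the left side exceeds 22 and the right side is below $13.8\,\delta$. For carbon, the left side exceeds 110 and the right side is below $99.5\,\delta$. Both cases hold for $\delta\le0.45$.

*Conduction edge of silicon.* Take $w=(0.447,-0.75)$. It is admissible, because

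$$1.738191\times2.4875<4.324<2.08025^2 .$$

It gives $a=6.153\ldots$, $b=2.4155$, $t=3$ and $\gamma=-0.3$. For $E_c=0.9-4\delta$, the form $L_i-E_c$ has $G_s>4\delta$ and $G_p=4\delta$. As $\frac94b^2<13.13$, Eq. (5) follows from

$$2.87\,\delta^2-12\,\delta y+13.13\,y^2\ge0,$$

which holds because $4\times2.87\times13.13>144$.

*Conduction edge of carbon.* Take $w=v$, and note that $\frac32b=t=7.05$. At $\delta=0.45$ and $E_c=3.6925$, we have $G_p=3.2175$ and may lower $G_s$ to 5.448. Minimizing over $y$, the left side of Eq. (5) exceeds the right by at least

$$G_sG_p-\tfrac14G_s^2-t^2\delta^2>17.52-7.43-10.07>0 .$$

This holds for every vector $\mathbf m$ and symmetric traceless $D$ with distortion at most 0.45. At $\mathbf m=0$, $D=0$, we have $L_i\ge6.91$. Since $L_i$ is affine in $(\mathbf m,D)$, interpolation gives $L_i\ge6.91-7.15\,\delta$.

*The extremal crystal.* Give one diamond sublattice the bond directions $(\pm\sqrt{1-h^2},0,h)$ and $(0,\pm\sqrt{1-h^2},-h)$, and give the other their opposites. For $h^2\le\frac13$ and $\phi=1$, we have $\mathbf m=0$ and $\delta=\frac43-4h^2$.

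Consider states that are uniform in each atomic layer and advance in phase by $q$ per layer. The transverse bond components cancel in pairs, so $s$ and $p_z$ decouple from $p_x$ and $p_y$. Their matrix is

$$\begin{pmatrix}E_s-4\alpha\phi\cos q&4i\beta\phi h\sin q\\-4i\beta\phi h\sin q&E_p+4\phi[(\sigma+\kappa)h^2-\kappa]\cos q\end{pmatrix}. \tag{6}$$

The stated levels occur at $q=0$ and $q=\pi$. They coincide when $h^2=\kappa/(\sigma+\kappa)$. The lower band then runs continuously from $E_s-4\alpha\phi$ to $E_p$, and the upper band from $E_p$ to $E_s+4\alpha\phi>E_p$. There is no gap. ∎

### Construction of the twins

*Proof of Theorem 3.* We insert grains of $Y$ and then cancel their effect on the data with small displacements elsewhere. Let $X$ have $n$ atoms in a cell of side $L$. Write $[r]$ for a unit point mass at $r$.

**Step 1: Inserting the grains.** Choose a smooth probability density $\omega(\lambda)$ supported in $|\lambda-1|<u/r_c$. Form an $N$-atom supercell of $X$ from $\ell^3$ cubes of side $\ell L$. Assign to the cubes values of $\lambda$ equal to the quantiles of $\omega$.

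In each cube, dilate by $\lambda$ a central ball of small volume fraction $f$. Interpolate linearly in the radius so as to reach the identity at twice the radius of the ball. Bond vectors change by at most $u$, and for small $u_0$ no bond is made or broken. This is the preliminary model $A$.

For the preliminary model $B$, replace the contents of each dilated ball by $\lambda Y$, omitting atoms within $r_c$ of its surface. Only a fraction $O(1/\ell)$ of the atoms lies near a surface, so the way this layer is bonded does not affect the limits. The densities agree in the limit, $c_4\to100\%$, and

$$J_B-J_A\to fZ,\qquad \Theta_B-\Theta_A\to f(\Theta_Y-\Theta_X),\qquad Z=\int\omega(\lambda)\,(J_{\lambda Y}-J_{\lambda X})\,d\lambda .$$

We claim that $Z$ has zero total mass and a rapidly decaying density. A pair at separation $\mathbf z$ contributes $\omega(r/|\mathbf z|)/|\mathbf z|$ to the density at $r$, and $\int_0^{r/|\mathbf z|}\omega$ to its integral up to $r$. These have the forms $r^{-1}F(\mathbf z/r)$ and $F(\mathbf z/r)$, each with a smooth, compactly supported $F$. For such an $F$, Poisson summation gives

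$$\frac1n\sum_{i\in\rm cell}\sum_jF\!\left(\frac{\mathbf r_j-\mathbf r_i}{r}\right)=\rho r^3\int F+O(r^{-p})\qquad\text{for every }p,$$

and likewise for $Y$. The volume terms and the $j=i$ terms cancel between $X$ and $Y$, which proves the claim.

**Step 2: Moving the mismatch to available distances.** The lattice distances $L\sqrt{j_1^2+j_2^2}$ approximate any large $r$ to within $O(r^{-1/2})$. To see this, take $j_1=\lfloor r/L\rfloor$ and $j_2=\lfloor\sqrt{r^2/L^2-j_1^2}\rfloor$. Hence there is $r_0>3r_c$ such that every $r\ge r_0$ is within $u$ of a distance in $X$.

We replace $Z$ by a measure on $[r_0,\infty)$ with the same transform up to $k_{\max}$, using a time- and band-limiting operator of the type studied in Ref. [19]. Put $\tilde Z(\mathbf x)=Z(|\mathbf x|)/4\pi|\mathbf x|^2$. Let $\Pi$ restrict functions to the ball of radius $r_0$. Let $P$ multiply Fourier transforms by a smooth, radial, compactly supported function with values in $[0,1]$ that equals 1 for $k\le k_{\max}$.

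The operator $\Pi P\Pi$ is compact on $L^2$. It does not have the eigenvalue 1, since an eigenfunction and its Fourier transform would both have compact support. By the Fredholm alternative, there is a unique, and hence radial, function $\psi$ supported in the ball with

$$\psi-\Pi P\psi=\Pi\tilde Z .$$

The function $\tilde\mu=\tilde Z-(1-P)\psi$ vanishes in the ball and decays rapidly outside it. Its transform agrees with that of $\tilde Z$ for $k\le k_{\max}$. Thus $\mu=4\pi r^2\tilde\mu$ satisfies

$$\int\frac{\sin kr}{kr}\,[Z(r)-\mu(r)]\,dr=0\qquad(k\le k_{\max}). \tag{7}$$

Setting $k=0$ shows that $\mu$ has zero total mass.

For the angles, choose $M+1$ distinct values within $u/r_c$ of one bond angle of $X$. Solving a Vandermonde system gives a signed measure $\nu$ on these values with the same moments of orders $0,\dots,M$ as $\Theta_Y-\Theta_X$. Its total mass is $6-6=0$.

**Step 3: Elementary exchanges.** An *exchange* gives each of two or three atoms an unprimed and a primed position, both within $O(u)$ of its original one. Model $A$ chooses uniformly among the combinations with an even number of primes, and $B$ among those with an odd number. Every proper subset of these atoms then has the same distribution in both models. This is the classical parity construction of pairwise independent variables.

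*Pair exchange.* Let two atoms lie at the origin and at $(R,0,0)$. Let $r=R+O(u)$ and $|r'-r|\le u^2/r$. Put

$$\xi=\frac{r'^2-r^2}{4u},\qquad \eta=\sqrt{r^2-(u-\xi)^2},$$

so that $|\xi|\le u$ and $\eta=R+O(u)$. The unprimed and primed positions are $(0,\xi,0)$ and the origin for the first atom, and $(\eta,u,0)$ and $(\eta,-u,0)$ for the second.

When the first atom is primed, the two possible distances are equal. When it is unprimed, they are $r$ and $r'$. Counting ordered pairs, the expected histogram of $B$ minus that of $A$ is $[r']-[r]$.

*Angle exchange.* Let an atom at the origin have neighbors at $(d,0,0)$ and $d'(\cos\theta_0,\sin\theta_0,0)$. Let $\theta=\theta_0+O(u)$ and $|\theta'-\theta|\le(u/r_c)^3$. Put $\sin\zeta=u^2/d^2$ and $\mathbf e_\pm=(\cos\zeta,0,\pm\sin\zeta)$. Let $\mathbf g$ be the unit vector with $g_y>0$ and

$$g_x=\frac{\cos\theta+\cos\theta'}{2\cos\zeta}=\cos\theta_0+O(u),\qquad g_z=\frac{\cos\theta-\cos\theta'}{2\sin\zeta}=O(u).$$

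It makes the angles $\theta$ and $\theta'$ with $\mathbf e_+$ and $\mathbf e_-$. Use the following positions.

| Atom | Unprimed | Primed |
|---|---|---|
| first neighbor | $(d+u)\mathbf e_+$ | $(d-u)\mathbf e_-$ |
| center | origin | $(0,0,-u+u^3/d^2)$ |
| second neighbor | $d'\mathbf g$ | original position |

Both positions of the first neighbor lie on one ray from the primed center. Terms with a primed center therefore cancel between $A$ and $B$. Terms with an unprimed center and a primed second neighbor cancel by reflection in $z$. The remaining difference of the expected angle histograms is $\frac14([\theta']-[\theta])$.

Since there are no three-membered rings, no other bond angle involves all three atoms. All pair distances have the same distribution in $A$ and $B$.

**Step 4: Assembly.** Write $\mu=\mu_+-\mu_-$, where both parts are positive and have the same mass. If $\mu\ne0$, then

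$$-\mu=\iint([r_2]-[r_1])\,\frac{\mu_+(dr_1)\,\mu_-(dr_2)}{\|\mu_+\|}.$$

Divide each passage from $r_1$ to $r_2$ into $\lceil|r_2-r_1|\max(r_1,r_2)/u^2\rceil$ equal steps. Each step can be realized by a pair exchange. We obtain $-\mu=\int([r']-[r])\,d\tau$ for a positive measure $\tau$ on steps, and $\tau$ is finite because $\mu$ decays rapidly. In the same way, $-\nu=\frac14\int([\theta']-[\theta])\,d\tau'$ with $\tau'$ finite and positive.

For the $\ell$th model, choose finite lists of steps, with $r\le\ell$, whose counting measures divided by $N$ converge weakly to $f\tau$ and $f\tau'$. Place the corresponding exchanges one at a time, outside the deformed regions and more than two bonds apart. Each required pair or triple has $N/n$ translates. The deformed regions exclude a fraction $O(f)$ of them, and earlier exchanges exclude $O(fN(\|\tau\|+\|\tau'\|))$ of them. Placement therefore succeeds for a sufficiently small $f>0$ that does not depend on $\ell$.

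Make the choices at different exchanges independently. Terms involving only part of an exchange, or atoms of two different exchanges, then have equal expectations in $A$ and $B$. The distance between exchanges and grains diverges with $\ell$. The expected differences thus converge to

$$J_B-J_A=f(Z-\mu),\qquad \Theta_B-\Theta_A=f(\Theta_Y-\Theta_X-\nu). \tag{8}$$

One exchange alters the average of a fixed test function by $O(1/N)$. By the Efron–Stein inequality, that average has variance $O(1/N)$. A diagonal argument over a countable dense set of test functions gives deterministic models satisfying Eq. (8).

Atoms keep a minimum separation, so along a subsequence $J$, $\Theta$ and the density of states converge for each twin. Equations (7) and (8), with the choice of $\nu$, give property 3.

**Step 5: Equality in full.** Under the extra hypothesis, omit Step 2 and take $\mu=Z$. Its mass on the bond-length range is $4-4=0$, so its mass on the non-bonded range is also zero. Apply Step 4 to the two ranges separately. Every step lies within $O(u)$ of a distance in $X$, and the result is $J_A=J_B$.

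Short-range pair exchanges now also affect the angles. Along a subsequence, they add $f\nu'$ to $\Theta_B-\Theta_A$. The measure $\nu'$ has zero mass, has norm $O(\|\tau\|)$ independently of $f$, and is supported within $O(u)$ of the angle range. Now place angle exchanges for $\nu=\Theta_Y-\Theta_X+\nu'$. They share no bond angle with the pair exchanges and do not change $J_B-J_A$. Hence $\Theta_A=\Theta_B$ as well. ∎

*Proof of the Corollary.* In $A_\ell$, every atom has four bonds and each hopping block changes by $O(u)$. By Weyl's inequality, every level moves by $O(u)$, uniformly in $\ell$.

The crystal $T$ has $h^2=1.075/4.125$, a volume per atom of $4h(1-h^2)d^3=1.5098\,d^3$, and non-bonded distances above $1.58\,d$. At the stated densities and dilations, $2.35\ \text{Å}<d<2.425$ Å. It is therefore defect-free, with $\phi>0.939$.

The two bands of Eq. (6) meet at $E_p$. The lower one is below $-12.5$ eV at $q=0$. At $q=2\pi/3$, the upper one is at least

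$$-0.206+\sqrt{1.405^2+2.897^2}>3.0\ \text{eV}.$$

The spectrum of each $\lambda T$ thus contains $[-12.5,3.0]$ eV. By continuity of the bands, every open subinterval has positive weight.

The grain boundaries are a perturbation of rank $o(N)$. The limiting density of states of $B$ is therefore at least $f$ times the $\omega$-average of the densities of states of $\lambda T$. ∎

## References and Notes

1. R. L. McGreevy and L. Pusztai, Mol. Simul. **1**, 359 (1988).
2. M. J. Cliffe, M. T. Dove, D. A. Drabold, and A. L. Goodwin, Phys. Rev. Lett. **104**, 125501 (2010); M. J. Cliffe *et al.*, arXiv:1609.00668.
3. D. K. Limbu, S. R. Elliott, R. Atta-Fynn, and P. Biswas, arXiv:1912.02329.
4. J. Guo and D. Schwalbe-Koda, arXiv:2603.23210.
5. L. A. M. Rosset, C. Ugwumadu, S. R. Elliott, D. A. Drabold, and V. L. Deringer, arXiv:2606.20500.
6. D. Weaire, Phys. Rev. Lett. **26**, 1541 (1971); D. Weaire and M. F. Thorpe, Phys. Rev. B **4**, 2508 (1971).
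7. For alternative proofs and extensions, see V. Heine, J. Phys. C **4**, L221 (1971); L. Schwartz and H. Ehrenreich, Phys. Rev. B **6**, 4088 (1972).
8. M. H. Cohen, H. Fritzsche, J. Singh, and F. Yonezawa, J. Phys. Soc. Jpn. **49**, Suppl. A, 1175 (1980).
9. J. D. Joannopoulos, Phys. Rev. B **16**, 2764 (1977).
10. S. J. Gortler, L. Theran, and D. P. Thurston, arXiv:1806.08688.
11. A. L. Patterson, Phys. Rev. **65**, 195 (1944).
12. M. Baake and U. Grimm, Phys. Rev. B **79**, 020203(R) (2009).
13. M. M. J. Treacy and K. B. Borisenko, Science **335**, 950 (2012).
14. J. C. Slater and G. F. Koster, Phys. Rev. **94**, 1498 (1954).
15. D. J. Chadi, Phys. Rev. B **29**, 785 (1984).
16. C. H. Xu, C. Z. Wang, C. T. Chan, and K. M. Ho, J. Phys.: Condens. Matter **4**, 6047 (1992). We retain hopping between bonded atoms only.
17. P. Hege, M. Moscolari, and S. Teufel, Phys. Rev. B **106**, 155140 (2022).
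18. J. R. Errington and P. G. Debenedetti, Nature **409**, 318 (2001).
19. D. Slepian and H. O. Pollak, Bell Syst. Tech. J. **40**, 43 (1961).
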